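\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\title{An exact domino effect for coupled markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract:
We prove that coupled Cont-Bouchaud markets on finite lattices reproduce the domino effect of Vandewalle et al exactly. The three couplings can produce every up-down symmetric histogram of three signs whose entries are not too small. This remains possible with feedback around the clock. On large lattices the effect can be combined with the observed absence of memory in each single market.

\vspace*{1cm}
Vandewalle et al \cite{liege} lined up the trading sessions of Tokyo, Frankfurt and New York in the order of time. Three successive sessions had the same sign of change in about 34 \% of the cases, while three successive days of one market showed no such excess. Schulze \cite{schulze} simulated three coupled Cont-Bouchaud markets \cite{cb} with Ising clusters \cite{silva}, reached about 32 \%, and left open whether other models would do as well. We will prove that his model gives exactly 34 \%, and even a prescribed histogram of all eight sign patterns, for arbitrary cluster sizes. We then close his chain of markets to a ring, include the second observation of \cite{liege}, and calculate the couplings for large lattices.

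Feedback of past returns on Cont-Bouchaud traders was simulated in \cite{chang}. World indices have also been fitted numerically by pair interactions \cite{bury} and by coupled oscillators \cite{bellenzier}. The closest rigorous result known to us is that of Sch\"afer \cite{schafer}: a finite chain of binary variables, each responding to a linear combination of its predecessors, can be given any admissible means and correlations. Our traders respond instead to returns, whose magnitudes depend on the couplings, and the ring has no first member from which an induction could start. Matching correlations by a degree argument is an idea from linear systems theory \cite{georgiou}.

A Cont-Bouchaud market consists of clusters with $s_1,\dots,s_n$ traders on a finite lattice, and $N=\sum_j s_j$. The clusters are either frozen or drawn independently for each session from a given, not always empty, ensemble. In a session with bias $h\in[-1,1]$ each cluster independently buys, sells or sleeps with the probabilities
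$$a_{buy}=a(1+h),\qquad a_{sell}=a(1-h),\qquad 1-2a .$$
Here $0<a<1/2$, and \cite{schulze} uses $a=0.05$. The return $r$ is demand minus supply, an integer; its conversion to a relative price change is absorbed in the couplings. We put $S={\rm sign}(r)$ and toss a fair coin if $r=0$. The bias will be a linear combination of earlier returns, cut off so that the probabilities stay non-negative. We write $[y]_w=\max(-w,\min(w,y))$ and $[y]=[y]_1$.

Let $m(h)$ be the mean of $S$ at bias $h$, and $\Phi(y)=m([y])$. Let $z>0$ be the probability that all clusters sleep, and let $\omega=\sup_{h,x}P_h(r=x)$.

\medskip\noindent{\bf Lemma.} {\it The function $m$ is odd, continuous and strictly increasing, with $m(1)=1-z$. If there are at least $n$ clusters, of whatever sizes, then}
$$z\le(1-2a)^n,\qquad \omega\le\sqrt{\frac{\pi}{16a(1-2a)n}} .$$

\noindent{\it Proof.} Clearly $m$ is an odd polynomial. Give each active cluster a uniform random number in $[-1,1]$ and let it buy if this number is below $h$. Then $r$ is nondecreasing in $h$. With positive probability only one cluster is active and its number lies between two given values of $h$, so $m$ increases strictly. At $h=1$ nobody sells, whence $m(1)=1-z$. The bound on $z$ is immediate.

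For $\omega$ we use the Fourier argument of Hal\'asz \cite{halasz}, for a fixed configuration of $n$ clusters. The characteristic function $\varphi$ of one decision $(+1,-1,0)$ obeys
$$|\varphi(y)|^2\le1-4a(1-2a)(1-\cos y).$$
By H\"older's inequality and periodicity,
$$P_h(r=x)\le\frac1{2\pi}\int_{-\pi}^{\pi}\prod_j|\varphi(s_jy)|\,dy\le\frac1{2\pi}\int_{-\pi}^{\pi}|\varphi(y)|^n\,dy .$$
Since $1-\cos y\ge2y^2/\pi^2$ on this interval, the last integrand is at most $\exp(-4a(1-2a)ny^2/\pi^2)$. Integration over the real line gives the claim. \hfill$\Box$

\medskip
If $n$ is random, these bounds, cut off at 1, may be averaged. For several markets we take the largest $z$ and the largest $\omega$ and put $\varepsilon=\omega+z$. At $a=0.05$ fifty clusters per market already give $\varepsilon<0.301$, and $\varepsilon\to0$ as the number of clusters grows.

Without coupling each of the eight patterns $S_1S_2S_3$ has probability 1/8. Following \cite{schulze} we now couple 1 = New York, 2 = Tokyo and 3 = Frankfurt by
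\begin{equation}\label{chain}
h_1=0,\qquad h_2=[c_{1,2}r_1],\qquad h_3=[c_{1,3}r_1+c_{2,3}r_2],
\end{equation}
where we take $r_k$ to be the latest return of market $k$, and 1, 2, 3 to be successive sessions. The resulting histogram is \emph{symmetric}, meaning that it does not change when all signs are reversed.

\medskip\noindent{\bf Theorem 1.} {\it Every symmetric histogram whose eight entries exceed $\varepsilon/4$ is exactly the distribution of $S_1S_2S_3$ in (\ref{chain}) for some couplings. If clusters of a single trader can occur in markets 1 and 2, these couplings are unique.}

\medskip\noindent{\it Proof.} A symmetric histogram is described by
$$e=P(S_1=S_2),\quad u=\E[S_2S_3;\,S_1=S_2],\quad v=\E[S_2S_3;\,S_1\ne S_2].$$
Its entries are $(e\pm u)/4$ and $(1-e\pm v)/4$, each occurring twice. Stars denote the desired values, so that by assumption
\begin{equation}\label{margin}
|u^*|<e^*-\varepsilon,\qquad |v^*|<1-e^*-\varepsilon .
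\end{equation}
First, $2e-1=\E\,\Phi(c_{1,2}|r_1|)$. This is odd and continuous in $c_{1,2}$, and at $c_{1,2}=1$ it is at least $(1-z)(1-\omega)\ge1-\varepsilon$. As $|2e^*-1|<1-2\varepsilon$, some $|c_{1,2}|<1$ gives $e=e^*$.

Next write $h_3=[\alpha r_2+\beta r_1]$. Since $\Phi$ is odd,
\begin{equation}\label{uv}
\begin{split}
u&=\E\big[\Phi(\alpha|r_2|+\beta|r_1|);\,S_1=S_2\big],\\
v&=\E\big[\Phi(\alpha|r_2|-\beta|r_1|);\,S_1\ne S_2\big].
\end{split}
\end{equation}
We use the coordinates $\xi=\alpha+\beta$ and $\eta=\alpha-\beta$ in the square $[-1,1]^2$. On the side $\xi=1$ we have $\alpha,\beta\ge0$. Thus $\alpha|r_2|+\beta|r_1|$ is never negative, and it is at least 1 if $r_1r_2\ne0$. The coins are independent of the returns, so
$$P(S_1=S_2,\ r_1r_2=0)=\tfrac12P(r_1r_2=0)\le\omega .$$
Hence $u\ge(1-z)(e-\omega)_+\ge(e-\varepsilon)_+$, where $y_+=\max(y,0)$. The same reasoning on the other three sides gives
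\begin{equation}\label{faces}
\pm u\ge(e-\varepsilon)_+\ \text{ for }\xi=\pm1,\qquad
\pm v\ge(1-e-\varepsilon)_+\ \text{ for }\eta=\pm1 .
\end{equation}
The Poincar\'e-Miranda theorem \cite{miranda} says that a continuous map $F:[-1,1]^d\to\mathbb R^d$ has a zero if $\pm F_j\ge0$ on the faces $x_j=\pm1$ for every $j$. By (\ref{margin}) and (\ref{faces}) it applies to $(u-u^*,v-v^*)$. The zero cannot lie on the boundary, so $|\alpha|+|\beta|<1$.

Suppose now that single traders can occur. At the solution just found, all four events $r_1=\pm1$, $r_2=\pm1$ have positive probability. On them the arguments of $\Phi$ lie in $(-1,1)$, where $\Phi$ increases strictly. Any change of $c_{1,2}$ moves all values $\Phi(c_{1,2}|r_1|)$ in the same direction, strictly so for $|r_1|=1$, and therefore changes $e$. If $c_{1,2}$ is kept, the distribution of $(r_1,r_2)$ is kept too. A nonzero change $(\Delta\alpha,\Delta\beta)$ then alters $u$ if $\Delta\alpha\,\Delta\beta\ge0$, and alters $v$ otherwise, by the same argument applied to (\ref{uv}). \hfill$\Box$

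\medskip
Thus for $a=0.05$ and at least fifty clusters per market we can have 17 \% for $+++$ and 17 \% for $---$. The remaining 66 \% can be shared in any symmetric way that leaves at least 7.6 \% to each mixed pattern. The value 34 \% alone therefore leaves two parameters free, while the full histogram fixes all three.

The existence proof used only that returns are integers, that their law is mirror symmetric and continuous in $h$, that $m$ increases to $1-z$, and that $P_h(r=0)\le\omega$. Every market model with these properties fits equally well, which answers the question left in \cite{schulze}. Three markets are also the limit for such a theorem. A chain of four has six couplings, while its symmetric histograms have seven free parameters. The histogram is a locally Lipschitz function of the couplings, so only a set of measure zero is reached.

In (\ref{chain}) New York ignores what happened before it opened. For the triplet Tokyo, Frankfurt, New York the patterns $+++$ and $++-$ are then equally likely. To obtain the domino effect all along the lined-up series of \cite{liege} we need feedback. Take $M\ge3$ markets, not necessarily alike, let session $t$ belong to market $i=t \bmod M$, and put
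\begin{equation}\label{ring}
h_t=[\alpha_ir_{t-1}+\beta_ir_{t-2}].
\end{equation}
Observed once per day, the last two returns form a finite Markov chain, which can jump from every state to $(0,0)$. Its stationary distribution is therefore unique and is approached from every start. By uniqueness it is symmetric and depends continuously on the couplings.

\medskip\noindent{\bf Theorem 2.} {\it Let $p_1,\dots,p_M$ be symmetric histograms with all entries above $\varepsilon/4$. Assume they are consistent: the last two signs under $p_i$ are distributed as the first two under $p_{i+1}$, with $p_{M+1}=p_1$. Then there are couplings in (\ref{ring}) for which the stationary distribution of $S_{t-2}S_{t-1}S_t$ is exactly $p_i$ whenever session $t$ belongs to market $i$.}

\medskip
Consistency is obviously necessary.

\medskip\noindent{\it Proof.} Define $e_i,u_i,v_i$ as before for the triplet that ends with market $i$. They are continuous functions of all $2M$ variables $\xi_i=\alpha_i+\beta_i$ and $\eta_i=\alpha_i-\beta_i$. Both for the model and for the desired values,
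\begin{equation}\label{next}
e_{i+1}=(1+u_i+v_i)/2 .
\end{equation}
The derivation of (\ref{faces}) holds for each $i$, whatever the other couplings are. However, $e_i$ can no longer be adjusted beforehand. We therefore cut off the targets and consider the $2M$ equations
$$u_i=[u_i^*]_{(e_i-\varepsilon)_+},\qquad v_i=[v_i^*]_{(1-e_i-\varepsilon)_+}.$$
By (\ref{faces}) and the Poincar\'e-Miranda theorem they have a solution in $[-1,1]^{2M}$. At this solution (\ref{margin}) gives
$$|u_i-u_i^*|\le(e_i^*-e_i)_+,\qquad |v_i-v_i^*|\le(e_i-e_i^*)_+ .$$
With (\ref{next}) we get $|e_{i+1}-e_{i+1}^*|\le|e_i-e_i^*|/2$. Going once around the ring shows that $e_i=e_i^*$ for all $i$. Then also $u_i=u_i^*$ and $v_i=v_i^*$. \hfill$\Box$

\medskip
So fifty clusters per market also suffice for 34 \% in every triplet of successive sessions. For example, each triplet can have 17 \% for $+++$, 12.5 \% each for $++-$ and $-++$, 8 \% for $+-+$, and the same for the reversed patterns.

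Theorem 2 does not control what comes back to a market one day later, whereas \cite{liege} found no significant correlation among three successive days of one index. To cancel this echo we allow a longer memory, which includes a market's own past. Let all markets have the same cluster ensemble, and let
\begin{equation}\label{long}
h_t=\Big[\sum_{k=1}^Kc_kr_{t-k}\Big],\qquad q_k=\E\,S_tS_{t-k}
\end{equation}
in the stationary state. Let $A$ be the number of active traders in a session; its distribution does not depend on $h$. We put $\rho=\E A=2a\,\E N$ and $\delta=\E|A/\rho-1|$, and write $|q|=\sum_{k=1}^K|q_k|$.

\medskip\noindent{\bf Theorem 3.} {\it If $\;3|q^*|+z+2K(\delta+\omega)<1$, there are couplings in (\ref{long}) with $q_k=q_k^*$ for all $k=1,\dots,K$.}

\medskip\noindent{\it Proof.} We deform the model into one whose traders see only signs. For $0\le\tau\le1$ let
$$x_t=(1-\tau)S_t+\tau r_t/\rho,\qquad h_t=\Big[\sum_kc_kx_{t-k}\Big].$$
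The case $\tau=1$ is (\ref{long}) with rescaled couplings. The last $K$ pairs $(r,S)$ form a finite Markov chain, and $K$ sleeping sessions with coin $+$ lead from every state to the same state. As before, the stationary correlations $q(c,\tau)$ are well defined and continuous. We claim that, for all sufficiently large $R$,
\begin{equation}\label{bound}
|q(c,\tau)|>|q^*|\quad\text{whenever }\max_k|c_k|=R,\ \ 0\le\tau\le1 .
\end{equation}

Otherwise there is a sequence $(c,\tau)$ with $R\to\infty$ and $|q|\le|q^*|$. We may assume that $\tau$ converges, and that each $|c_k|$ either stays bounded or tends to infinity. Put $D=\E|x_t-S_t|=\tau\,\E\big|\,|r_t|/\rho-1\big|$. If $|h_t|=1$, then $|r_t|=A$. In any case $|r_t|\le A$, so that $\big|\,|r_t|/\rho-1\big|\le1+|A/\rho-1|$. Hence
$$D\le\tau\big(\delta+P(|h_t|<1)\big).$$
If $\tau\to0$, then $D\to0$. If not, let $j$ be the smallest index with $|c_j|\to\infty$. The terms $c_kx_{t-k}$ with $k<j$ are uniformly bounded. Given all sessions before $t-j$, the event $|h_t|<1$ thus confines $x_{t-j}$ to a known interval of length $O(1/|c_j|)$. Different returns give values of $x$ at least $\tau/\rho$ apart. Eventually the interval admits at most one value of $r_{t-j}$, and so $P(|h_t|<1)\le\omega$. In both cases $\limsup D\le\delta+\omega$.

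Now let $\gamma=c/R$, $Y=\sum_k\gamma_kx_{t-k}$ and $Z=\sum_k\gamma_kS_{t-k}$, so that $\E|Y-Z|\le KD$. Choosing $l$ with $|\gamma_l|=1$ we have
$$\E|Z|\ge|\E\,ZS_{t-l}|\ge1-2|q| .$$
Moreover $\E\,S_tY=\E\,Y\Phi(RY)\ge(1-z)(\E|Y|-1/R)$. Together these give
\begin{align*}
|q|\ge\E\,S_tZ&\ge(1-z)(1-2|q|-KD-1/R)-KD\\
&\ge1-z-2|q|-2KD-1/R .
\end{align*}
In the limit $3|q^*|\ge1-z-2K(\delta+\omega)$, contrary to our assumption. This proves (\ref{bound}).

Finally we use the Brouwer degree \cite{deimling} on the cube $[-R,R]^K$. It equals 1 for the identity, it is constant under deformations without zeros on the boundary, and a map of nonzero degree has a zero. At $\tau=0$,
$$c\cdot q(c,0)=\E\,RZ\,\Phi(RZ)\ge0 .$$
Hence $(1-\lambda)q(c,0)+\lambda c$ has no zero on the boundary for $0<\lambda\le1$, and by (\ref{bound}) it has none for $\lambda=0$. So $q(\cdot,0)$ has degree 1. By (\ref{bound}) again, $q(c,\tau)-\tau q^*$ has no zero on the boundary for any $\tau$. Therefore $q(c,1)=q^*$ has a solution. \hfill$\Box$

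\medskip
For three markets take $K=6$ and $q^*=(0.18,0,0,0,0,0)$. In the lined-up series $+++$ and $---$ then each have probability
$$(1+2q_1+q_2)/8=0.17 .$$
Since $q_3=q_6=0$, all eight patterns of three successive days in one market have probability exactly 1/8. Both observations of \cite{liege} are thus reproduced together, provided that $z+12(\delta+\omega)<0.46$. A larger $K$ removes the sign correlations of a single market over any prescribed number of days.

The condition of Theorem 3 holds on large lattices whenever $|q^*|<1/3$ and no cluster is macroscopic. Indeed, the variance of $A$ gives
$$\delta^2\le\frac{{\rm Var}\,N}{(\E N)^2}+\frac{\E\sum_js_j^2}{2a(\E N)^2}.$$
Take an $L\times L$ window of an ergodic, translation invariant occupation of the square lattice, with isolated occupied sites and without an infinite cluster. By the ergodic theorem the first term tends to zero and $n$ is of order $L^2$, so that $z,\omega\to0$. If $s$ is the size of the cluster at the origin, then $\E\sum_js_j^2\le L^4\,\E\min(s/L^2,1)=o(L^4)$. Thus $\delta\to0$ too. This covers random site percolation up to and including its threshold, where there is no infinite cluster \cite{russo}. It also covers the up spins of the zero-field Ising model at every $T>T_c$, whose connectivity decays exponentially \cite{higuchi}.

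Away from the threshold we can also say what the couplings are. We combine the classical Yule-Walker equations with the arcsine law \cite{vleck}: two centred, jointly Gaussian variables with correlation coefficient $g$ have sign correlation $(2/\pi)\arcsin g$.

\medskip\noindent{\bf Theorem 4.} {\it Take a sequence of frozen configurations with $s_{\max}^2/\sum_js_j^2\to0$. For $q^*\in[-1,1]^K$ put $g_0=1$ and $g_k=\sin(\pi q_k^*/2)$. Suppose that
\begin{equation}\label{yw}
g_j=\sum_{k=1}^Kb_k\,g_{|j-k|},\qquad j=1,\dots,K,
\end{equation}
has a solution $b^*$ with $\sum_k|b_k^*|<1$. Then for all sufficiently late members of the sequence there are couplings in (\ref{long}) with $q=q^*$ exactly, and they can be chosen so that $2aNc_k\to b_k^*$.}

\medskip\noindent{\it Proof.} Let $\rho=2aN$, $\sigma^2=2a\sum_js_j^2$ and $c=b/\rho$, where $\sum_k|b_k|\le\kappa<1$. Given the past, $w_t=r_t-\rho h_t$ has mean zero and variance $\sigma^2(1-2ah_t^2)$. In the stationary state the $L^2$ norm obeys $\|r\|\le\kappa\|r\|+\sigma$, so $\|r\|\le\sigma/(1-\kappa)$. Also $\sigma^2/\rho^2\le s_{\max}/(2aN)\to0$. Hence $h_t\to0$ in probability, and the cut-off is inactive with probability tending to 1.

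Given the past, $w_t/\sigma$ is a sum of independent centred terms bounded by $2s_{\max}/\sigma\to0$. By the Berry-Esseen inequality its conditional law tends, in probability, to the standard Gaussian. By successive conditioning, different $w_t/\sigma$ become independent. If $b$ converges along the sequence, every limit of the tight processes $r_t/\sigma$ is therefore a stationary, square integrable solution of
$$X_t=\sum_kb_kX_{t-k}+\zeta_t,$$
with the limiting $b$ and independent standard Gaussians $\zeta_t$. Since $\kappa<1$, iteration shows that this solution is unique and Gaussian.

The correlation coefficients of $X$ satisfy (\ref{yw}). For given $b$ these equations determine $g$, continuously in $b$, because their right side is a contraction in the maximum norm. Conversely this $g$ determines $b$, because each $X_t$ contains fresh noise and so the matrix $(g_{|j-k|})$ is nonsingular. By the arcsine law, $q_k(b/\rho)$ tends to $(2/\pi)\arcsin g_k(b)$. The convergence holds along every convergent sequence of $b$, so it is uniform.

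Let $\Gamma(q)$ be the solution $b$ of (\ref{yw}) for $g_k=\sin(\pi q_k/2)$; it is continuous near $q^*$. On every sufficiently small closed ball around $b^*$ we have shown that $\Gamma(q(b/\rho))\to b$ uniformly. The continuous map $b\mapsto b^*+b-\Gamma(q(b/\rho))$ thus eventually sends this ball into itself. At a Brouwer fixed point $\Gamma(q)=b^*$, and hence $q=q^*$. The ball was arbitrarily small, which completes the proof. \hfill$\Box$

\medskip
The hypothesis holds for typical Ising configurations at $T=1.1\,T_c$, the temperature used in \cite{schulze}, since exponential decay of the connectivity gives $s_{\max}=O(\log^2L)$. For $q^*=(0.18,0,\dots,0)$ the system (\ref{yw}) is tridiagonal, with the solution
$$b_k^*=-(-\theta)^k\,\frac{1-\theta^{2(K+1-k)}}{1-\theta^{2(K+1)}},\qquad \frac{\theta}{1+\theta^2}=\sin(0.09\,\pi),\quad\theta\simeq0.305 .$$
Here $\sum_k|b_k^*|<\theta/(1-\theta)<1$, as required. For $K=6$ the values of $2aNc_k$ tend to about $0.305$, $-0.093$, $0.028$, $-0.009$, $0.003$, $-0.001$. Each market follows the previous session, and the later terms remove what that session had itself inherited.

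In conclusion, the approximate agreement found by simulation in \cite{schulze} can be made exact, extended to the whole histogram and to all sessions around the clock, and reconciled with the lack of memory in each single market. We have not modelled the small observed excess of up days (50.2 \% in \cite{liege}), nor evaluated $\varepsilon$ for the particular $101\times101$ lattice of \cite{schulze}. Since a whole class of models fits the three-market histogram, a test of herding will need more markets or the magnitudes of the returns.

\end{document}
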